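\documentclass[10pt,twocolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\ADD}{\mathrm{ADD}}
\newcommand{\PFA}{\mathrm{PFA}}

\begin{document}
\title{A Short Proof that Greedy Sampling Is Asymptotically Optimal in Bayesian Quickest Change-Point Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, Bayesian quickest detection is revisited for an observer whose sampling rights arrive at random and can be stored up to a finite capacity. Geng, Bayraktar and Lai proved that greedy sampling, combined with a threshold on the posterior probability, minimizes the average detection delay to first order as the false alarm level vanishes. We give a short and self-contained proof of this theorem. A gambler's ruin probability determines, up to a constant, the mean of one log likelihood statistic at every integrable stopping time. The lower bound on the delay then follows from Jensen's inequality, and the upper bound from Bayes' formula. No law of large numbers and no ergodic theory of Markov chains is used. The quick convergence assumptions of the original theorem are not needed: a finite Kullback-Leibler divergence suffices. Under a second moment condition, a refinement shows that the greedy scheme is optimal up to an additive constant.
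\end{abstract}

\section{Introduction}\label{sec:intro}
In Bayesian quickest change-point detection \cite{Shiryaev}, the density of a sequence of observations switches from $f_0$ to $f_1$ at a geometric time with parameter $\rho$. An alarm is to be raised soon after the switch, and with probability at most $\alpha$ before it. If every term of the sequence is seen, the best rule compares the posterior probability of a change with a threshold.

A sensor that runs on harvested energy cannot see every term. Geng, Bayraktar and Lai \cite{GBL} model this by sampling rights, which arrive at random, are kept in a finite store, and are spent one per observation. Their main result \cite[Theorems 5 and 6]{GBL} is that the smallest average detection delay is
\begin{equation}\label{eq:main}
\frac{|\log\alpha|}{\tilde p\,D(f_1\|f_0)+|\log(1-\rho)|}\,(1+o(1))
\end{equation}
as $\alpha\to0$, and that it is attained by sampling whenever possible and thresholding the posterior. Here $\tilde p$ is the long-run sampling rate of this greedy strategy. The attainment is proved under two quick convergence assumptions.

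In this paper, we derive both halves of this result from one estimate. Specifically, we consider a log likelihood statistic $S_k$ evaluated at the true change-point, and show that
\[
\E[S_\tau]\le q\,\E[\tau]+O(1)
\]
for every sampling strategy and stopping time, with equality for the greedy strategy. Here $q$ is the denominator in \eqref{eq:main}. The false alarm constraint forces $\E[S_\tau]$ to be at least about $|\log\alpha|$, and the threshold rule stops by the time $S_k$ reaches about this level. The proof works only with expectations, so no rate of convergence has to be assumed or checked. It also gives explicit bounds for fixed $\alpha$. The dynamic programming results of \cite{GBL} are neither used nor revisited.

The earlier proof goes through the sample paths of the log likelihood ratio. In particular, \cite{GBL} takes from \cite{GL} the stationary behavior of the store and an almost sure bound valid for all strategies. It converts that bound into a maximal estimate and applies the general lower bound of \cite{TV}, a change of measure argument in the line of \cite{Lai}. For the upper bound, it uses a strong law and assumes that the associated last exit times are integrable. \cite{Tar} weakens quick convergence to complete convergence in the general theory, which still leaves a maximal estimate and a tail series to be verified. \cite{TV,Tar} need no rate of convergence when the log likelihood increments are independent, but the store in general makes them dependent. \cite{SF} proves a lower bound for a Bayesian problem with adaptive design, and \cite{Dey,ND} give asymptotic analyses for energy harvesting sensors. The closest work in method is \cite{LB}, which considers covert sensing. Through a relative entropy computation in which the change-point is revealed, \cite{LB} obtains a non-asymptotic converse that separates the contribution of the prior from that of the post-change samples. Our inequality \eqref{eq:jensen} is a converse of this kind, and we do not claim it as new.

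We also mention the origin of our tools. Combining Jensen's inequality with Wald's identity is Wald's way of bounding a mean sample size \cite{Wald}. Truncating the last jump is familiar from the elementary renewal theorem \cite{Gut}. The function $h$ in Appendix \ref{apd:rights} is a relative value function in the sense of average reward dynamic programming \cite{Puterman}; see \cite{WZJC} for the Bellman equation applied to greedy use of a battery. The link between finite stores and ruin probabilities is also classical \cite{Asmussen}. Our contribution is to write $h$ explicitly for this model, and to observe that the resulting bound at stopping times makes the sample path analysis unnecessary.

Section \ref{sec:model} sets up the model. Section \ref{sec:stc} states the main result, whose entire proof is in Appendices \ref{apd:rights}--\ref{apd:upper}, and then a second order refinement. Section \ref{sec:lmt} applies the same argument to a fixed budget of rights. Section \ref{sec:num} works out an example, and Section \ref{sec:conclusion} concludes.

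\section{Model}\label{sec:model}
Fix $0<\rho<1$ and $0\le\pi<1$. The change-point $\Lambda$ has the distribution $w_\lambda=P(\Lambda=\lambda)$ given by
\[
w_0=\pi,\qquad w_\lambda=(1-\pi)\rho(1-\rho)^{\lambda-1},\quad\lambda\ge1.
\]
With $d\triangleq|\log(1-\rho)|$, we have $P(\Lambda>k)=(1-\pi)e^{-kd}$. The mean $\E[\Lambda]$ and the entropy $H\triangleq\E[-\log w_\Lambda]$ are finite.

Given $\Lambda$, the variables $X_1,X_2,\ldots$ are independent, and $X_k$ has density $f_0$ for $k<\Lambda$ and $f_1$ for $k\ge\Lambda$. Our only assumption on the densities is
\[
D\triangleq D(f_1\|f_0)<\infty .
\]
Let $L=f_1/f_0$, and let $\xi$ have the law of $\log L(X)$ when $X$ has density $f_1$. Then $\xi$ is integrable and $\E[\xi]=D\ge0$.

In slot $k$ the observer receives $\nu_k\in\{0,1,2,\ldots\}$ rights. The $\nu_k$ are independent and identically distributed, and independent of $\Lambda$ and $\{X_k\}$. The observer then chooses $\mu_k\in\{0,1\}$ as a function of $\nu_1,\ldots,\nu_k$ and the earlier observations. The new observation is $Z_k=X_k$ if $\mu_k=1$, and a blank $Z_k=\phi$ otherwise; we set $L(\phi)=1$. The store has an integer capacity $C<\infty$, starts from $N_0\in\{0,\ldots,C\}$, and follows
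\[
N_k=\min\{C,\,N_{k-1}+\nu_k-\mu_k\}.
\]
The strategy $\mu$ is admissible if $N_k\ge0$ for all $k$.

The alarm time $\tau$ is a stopping time of the filtration $\mathcal F_k=\sigma(Z_i,\nu_i:i\le k)$. Its average detection delay and its probability of false alarm are
\[
\ADD(\tau,\mu)=\E[(\tau-\Lambda)^+],\quad \PFA(\tau,\mu)=P(\tau<\Lambda).
\]
The problem is to minimize $\ADD$ subject to $\PFA\le\alpha$. We take $0<\alpha<1-\pi$ and write
\[
b\triangleq\log\frac{1-\pi}{\alpha}=|\log\alpha|+O(1).
\]

Let $P_\infty$ be the law under which no change occurs, and let $L_k^\lambda$ be the product of $L(Z_i)$ over $\max\{\lambda,1\}\le i\le k$, so that $L_k^\lambda=1$ for $\lambda>k$. If the density of $(\nu_1,Z_1,\ldots,\nu_k,Z_k)$ is factored in time order, a change at $\lambda$ alters only the factors of the samples taken from time $\lambda$ on. Hence, for any strategy,
\begin{equation}\label{eq:lr}
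P(A,\Lambda=\lambda)=w_\lambda\,\E_\infty[L_k^\lambda\mathbf 1_A],\quad A\in\mathcal F_k .
\end{equation}
By Bayes' formula, $\pi_k\triangleq P(\Lambda\le k\mid\mathcal F_k)$ satisfies
\begin{equation}\label{eq:bayes}
\frac{1-\pi}{1-\pi_k}=e^{kd}\sum_{\lambda\ge0}w_\lambda L_k^\lambda .
\end{equation}
The greedy scheme of \cite{GBL} is
\[
\tilde\mu_k=\ind{N_{k-1}+\nu_k\ge1},\quad
\tilde\tau=\inf\{k\ge0:\pi_k\ge1-\alpha\}.
\]

\begin{rmk}
We let $\tau$ depend on the arrivals, which only strengthens the lower bound; by \eqref{eq:bayes}, $\tilde\tau$ depends on $\{Z_k\}$ alone. Also, \cite{GBL} lists $\{\Lambda=0\}$ among the generators of its filtration but works with $\pi_0=\pi$. We follow the latter convention, which is the one under which \eqref{eq:main} holds. Revealing $\{\Lambda=0\}$ would reduce the problem to the case $\pi=0$ and multiply \eqref{eq:main} by $1-\pi$.
\end{rmk}

\section{The Stochastic Sampling Right Constraint}\label{sec:stc}

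\subsection{Drift Estimate}
For the analysis we use the larger filtration
\[
\mathcal G_k=\sigma(\Lambda,X_i,\nu_i:i\le k).
\]
Let $M_k=\mu_1+\cdots+\mu_k$ count the samples. The first lemma says that no choice of sampling and stopping gains more than $C$ samples, on average, over the greedy rate.

\begin{lem}\label{lem:rights}
The limit $\tilde p\triangleq\lim_{n}\frac1n\sum_{k=1}^n\E[\tilde\mu_k]$ exists. For every $\{\mathcal G_k\}$-stopping time $\tau$ with $\E[\tau]<\infty$,
\begin{align*}
\E[M_\tau]&\le\tilde p\,\E[\tau]+C&&\text{for every admissible }\mu,\\
\E[M_\tau]&\ge\tilde p\,\E[\tau]-C&&\text{for }\mu=\tilde\mu.
\end{align*}
\end{lem}
\begin{proof}
See Appendix \ref{apd:rights}.
\end{proof}

In \cite{GBL}, $\tilde p$ is the limit of $\E[\tilde\mu_k]$, so the two constants agree. We now introduce the statistic on which the proof rests:
\[
S_k\triangleq kd+\log L_k^\Lambda=\sum_{i=1}^k(d+Y_i),
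\]
in which $Y_i=\log L(Z_i)$ for $i\ge\Lambda$ and $Y_i=0$ for $i<\Lambda$. Conditionally on $\mathcal G_{k-1}$ and $\nu_k$,
\begin{equation}\label{eq:law}
Y_k\ \begin{cases}\text{has the law of }\xi,&\text{if }\mu_k=1\text{ and }k\ge\Lambda,\\
\text{is zero},&\text{otherwise.}\end{cases}
\end{equation}
Put $q\triangleq\tilde pD+d>0$ and $K\triangleq D(C+\E[\Lambda])$.

\begin{lem}\label{lem:drift}
For every $\{\mathcal G_k\}$-stopping time $\tau$ with $\E[\tau]<\infty$, $S_\tau$ is integrable and
\begin{align*}
\E[S_\tau]&\le q\,\E[\tau]+K&&\text{for every admissible }\mu,\\
\E[S_\tau]&\ge q\,\E[\tau]-K&&\text{for }\mu=\tilde\mu.
\end{align*}
\end{lem}
\begin{proof}
See Appendix \ref{apd:drift}.
\end{proof}

\subsection{First Order Optimality}
Each inequality of Lemma \ref{lem:drift} yields one half of the main result. We begin with the lower bound, which contains \cite[Theorem 5]{GBL}.

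\begin{thm}\label{thm:lower}
If $\mu$ is admissible and $\PFA(\tau,\mu)\le\alpha$, then
\[
\ADD(\tau,\mu)\ge\frac{b-K}{q}-\E[\Lambda]=\frac{|\log\alpha|}{q}-O(1).
\]
\end{thm}
\begin{proof}
See Appendix \ref{apd:lower}.
\end{proof}

For the upper bound, let $\varepsilon(a)\triangleq\E[(\xi-a)^+]$. Since $\xi$ is integrable, $\varepsilon(a)\to0$ as $a\to\infty$. The next theorem contains \cite[Theorem 6]{GBL}, without its two additional assumptions.

\begin{thm}\label{thm:upper}
We have $\PFA(\tilde\tau,\tilde\mu)\le\alpha$, and for every $a\ge0$ with $\varepsilon(a)<q$,
\begin{equation}\label{eq:upper}
\ADD(\tilde\tau,\tilde\mu)\le\E[\tilde\tau]\le\frac{b+H+d+a+K}{q-\varepsilon(a)}.
\end{equation}
Consequently, $(\tilde\tau,\tilde\mu)$ is asymptotically optimal as $\alpha\to0$, and
\[
\ADD(\tilde\tau,\tilde\mu)=\frac{|\log\alpha|\,(1+o(1))}{\tilde pD(f_1\|f_0)+|\log(1-\rho)|}.
\]
\end{thm}
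\begin{proof}
See Appendix \ref{apd:upper}.
\end{proof}

\begin{rmk}
The arrival distribution is arbitrary, so $\{N_k\}$ need not be irreducible, and $\tilde p$ may be $0$ or $1$. Moreover, $D(f_0\|f_1)$ may be infinite, because the pre-change samples do not enter $S_k$.
\end{rmk}

\subsection{Second Order Optimality}
The conclusion of \cite{GBL} asks for schemes that are optimal to a higher order. The error in Theorem \ref{thm:lower} is already bounded, and the only unbounded loss in \eqref{eq:upper} comes from the last jump of $S_k$. As for ordinary random walks \cite{Lorden}, a second moment removes this loss.

\begin{thm}\label{thm:second}
If $\E[(\xi^+)^2]<\infty$, then
\[
\ADD(\tilde\tau,\tilde\mu)=\frac{|\log\alpha|}{q}+O(1)\quad\text{as }\alpha\to0,
\]
and this delay exceeds the optimal one by $O(1)$.
\end{thm}
\begin{proof}
See Appendix \ref{apd:second}.
\end{proof}

\section{The Limited Sampling Right Constraint}\label{sec:lmt}
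Suppose now that the observer starts with $N$ rights and receives no others. The argument for Theorem \ref{thm:upper} also recovers the asymptotic bound for this case \cite[Proposition 2]{GBL}.

\begin{prop}\label{prop:limited}
Fix an integer $\varsigma\ge1$, and let $N$ depend on $\alpha$ so that $N\varsigma d\ge|\log\alpha|$. As $\alpha\to0$, the smallest delay subject to $\PFA\le\alpha$ is at most
\[
\frac{|\log\alpha|}{D/\varsigma+d}\,(1+o(1)).
\]
\end{prop}
\begin{proof}
See Appendix \ref{apd:limited}.
\end{proof}

\section{Numerical Example}\label{sec:num}
Appendix \ref{apd:rights} expresses the greedy rate through the ruin probabilities $u(j)$ defined there:
\[
\tilde p=\sum_{j=0}^{C}u(j)\,P(\nu_1>j).
\]
Take the example of \cite[Section V]{GBL}, in which $C=3$ and $\nu_1$ equals $0,\ldots,4$ with probabilities $0.85$, $0.1$, $0.03$, $0.01$, $0.01$. Solving \eqref{eq:ruin} gives $u(1)\approx0.9866$, $u(2)\approx0.9621$ and $u(3)\approx0.9086$, so $\tilde p\approx0.2277$. As a check, the balance equations of $\{N_k\}$ give the empty store the stationary probability $0.9086$, and $1-0.85\times0.9086\approx0.2277$. The value $0.3610$ printed in \cite{GBL} does not fit these parameters, since it exceeds the arrival rate $\E[\nu_1]=0.23$. This has no bearing on the theorems there.

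\section{Conclusion}\label{sec:conclusion}
We have obtained the asymptotic optimality of greedy sampling from one drift estimate, assuming only a finite Kullback-Leibler divergence. Under a second moment condition, the same estimate gives optimality up to an additive constant. The sampling constraint enters only through Lemma \ref{lem:rights}. It would be of interest to prove that lemma for dependent arrivals, and to identify the constant gap between the greedy and the optimal scheme.

\appendices

\section{Proof of Lemma \ref{lem:rights}}\label{apd:rights}
For an integer $j\ge0$, let $u(j)$ be the probability that a random walk started at $j$, with steps $\nu_i-1$, reaches $0$ without having been above $C$. Then $u(0)=1$ and $u(j)=0$ for $j>C$. Conditioning on the first step gives
\begin{equation}\label{eq:ruin}
u(j)=\E[u(j+\nu_1-1)],\quad1\le j\le C.
\end{equation}
Define the bounded functions
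\[
h(j)=\sum_{i=1}^{j}u(i),\qquad g(j)=\sum_{i=0}^{j-1}u(i),
\]
and let $p=\E[g(\nu_1)]$. Note that $0\le h\le C$ and $h(\min\{C,j\})=h(j)$. By \eqref{eq:ruin}, the functions $\E[g(j+\nu_1)]$ and $h(j)$ have the same increments on $\{0,\ldots,C\}$. Hence
\begin{equation}\label{eq:poisson}
\E[g(j+\nu_1)]=p+h(j),\quad0\le j\le C.
\end{equation}

Let $m=N_{k-1}+\nu_k$ be the number of rights available in slot $k$. Checking the cases $\mu_k=0$ and $\mu_k=1$, the second of which requires $m\ge1$, we find
\begin{align*}
\mu_k+h(N_k)&=\mu_k+h(m-\mu_k)\\
&=g(m)-(1-\mu_k)(1-u(m)).
\end{align*}
The subtracted term is nonnegative. It vanishes under $\tilde\mu$, which skips a slot only when $m=0$. Since $\nu_k$ is independent of $\mathcal G_{k-1}$, \eqref{eq:poisson} gives
\[
\E[\mu_k+h(N_k)-h(N_{k-1})\mid\mathcal G_{k-1}]\le p,
\]
with equality under $\tilde\mu$. Multiply by the $\mathcal G_{k-1}$-measurable variable $\ind{\tau\ge k}$, take expectations and sum over $k\ge1$. The increments are bounded and $\E[\tau]<\infty$, so
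\[
\E[M_\tau]+\E[h(N_\tau)]-h(N_0)\le p\,\E[\tau],
\]
again with equality under $\tilde\mu$. As $0\le h\le C$, both inequalities of the lemma hold with $p$ in place of $\tilde p$. Taking $\tau=n$ and letting $n\to\infty$ shows that $\tilde p$ exists and equals $p$.

\section{Proof of Lemma \ref{lem:drift}}\label{apd:drift}
Since $\{\tau\ge k\}\in\mathcal G_{k-1}$, \eqref{eq:law} shows that $\sum_{k\le\tau}|Y_k|$ has mean at most $\E[|\xi|]\,\E[\tau]<\infty$. We may therefore take expectations term by term, and \eqref{eq:law} gives Wald's identity
\begin{equation}\label{eq:wald}
\E[S_\tau]=d\,\E[\tau]+D\,\E\Big[\sum_{k=1}^{\tau}\mu_k\ind{k\ge\Lambda}\Big].
\end{equation}
The last sum lies between $M_\tau-\Lambda$ and $M_\tau$. Both claims now follow from Lemma \ref{lem:rights}.

\section{Proof of Theorem \ref{thm:lower}}\label{apd:lower}
We may assume that the delay is finite, and then
\[
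\E[\tau]\le\ADD(\tau,\mu)+\E[\Lambda]<\infty.
\]
Applying \eqref{eq:lr} in the first and the last step, we have
\begin{align*}
\E[e^{-S_k}\ind{\tau=k}]
&=e^{-kd}\sum_{\lambda}w_\lambda P_\infty(\tau=k,\,L_k^\lambda>0)\\
&\le e^{-kd}P_\infty(\tau=k)\\
&=P(\tau=k,\,\Lambda>k)/(1-\pi).
\end{align*}
Summing over $k\ge0$ gives $\E[e^{-S_\tau}]\le\alpha/(1-\pi)=e^{-b}$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E[S_\tau]\ge b.
\end{equation}
Lemma \ref{lem:drift} now yields $b\le q\,(\ADD(\tau,\mu)+\E[\Lambda])+K$.

\section{Proof of Theorem \ref{thm:upper}}\label{apd:upper}
For $k<\tilde\tau$, the left side of \eqref{eq:bayes} is smaller than $e^b$. Keeping only the term $\lambda=\Lambda$ on the right, we obtain
\begin{equation}\label{eq:below}
S_k<B\triangleq b-\log w_\Lambda\quad\text{for all }k<\tilde\tau.
\end{equation}
Let $\tau=\min\{\tilde\tau,n\}$ with $n\ge1$. Then $\tau\ge1$, because $\pi_0<1-\alpha$. Using \eqref{eq:below} at $k=\tau-1$,
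\[
S_\tau\le B+d+Y_\tau\le B+d+a+\sum_{k=1}^{\tau}(Y_k-a)^+ .
\]
By \eqref{eq:law}, $\E[(Y_k-a)^+\mid\mathcal G_{k-1}]\le\varepsilon(a)$. Taking expectations and using Lemma \ref{lem:drift},
\begin{equation}\label{eq:key}
q\,\E[\tau]-K\le\E[S_\tau]\le b+H+d+a+\varepsilon(a)\,\E[\tau].
\end{equation}
Solving for $\E[\tau]$ and letting $n\to\infty$ proves \eqref{eq:upper}. In particular $\tilde\tau$ is almost surely finite, so
\[
\PFA(\tilde\tau,\tilde\mu)=\E[1-\pi_{\tilde\tau}]\le\alpha.
\]
With $a=\sqrt b$, the right side of \eqref{eq:upper} is $(b/q)(1+o(1))$ as $\alpha\to0$. This matches Theorem \ref{thm:lower} and completes the proof of the main result.

\section{Proof of Theorem \ref{thm:second}}\label{apd:second}
Fix $a\ge0$ with $\varepsilon(a)<q$. Let $\tau=\tilde\tau$, which is integrable by \eqref{eq:upper}. For $x>0$, define the $\{\mathcal G_k\}$-stopping time
\[
\sigma_x=\min\big\{\tau,\ \inf\{k\ge0:S_k>B-x\}\big\}.
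\]

In the first step, we bound $\E[\tau-\sigma_x]$. We have
\[
S_\tau-S_{\sigma_x}\le x+d+a+\sum_{\sigma_x<k\le\tau}(Y_k-a)^+ .
\]
This is trivial if $\sigma_x=\tau$, and otherwise it follows from $S_{\sigma_x}>B-x$ and $S_{\tau-1}<B$. Since $\{\sigma_x<k\le\tau\}\in\mathcal G_{k-1}$, Lemma \ref{lem:drift} applied to $\tau$ and to $\sigma_x$ gives
\[
(q-\varepsilon(a))\,\E[\tau-\sigma_x]\le x+d+a+2K.
\]
Thus $\E[\tau-\sigma_x]\le c(1+x)$, where $c$ depends on neither $x$ nor $\alpha$.

In the second step, we bound the overshoot. We have $B-S_{\tau-1}>0$, and $x>B-S_{\tau-1}$ implies $\sigma_x<\tau$. Therefore
\begin{align*}
S_\tau-B-d&\le\int_0^\infty\ind{B-S_{\tau-1}<x<Y_\tau}\,\mathrm dx\\
&\le\int_0^\infty\sum_{\sigma_x<k\le\tau}\ind{Y_k>x}\,\mathrm dx.
\end{align*}
By \eqref{eq:law}, $P(Y_k>x\mid\mathcal G_{k-1})\le P(\xi>x)$. Hence the right side has mean at most
\[
c'\triangleq c\int_0^\infty(1+x)P(\xi>x)\,\mathrm dx,
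\]
which is finite because $\E[(\xi^+)^2]<\infty$. By Lemma \ref{lem:drift}, $q\,\E[\tau]\le b+H+d+c'+K$. Together with Theorem \ref{thm:lower}, this proves both claims.

\section{Proof of Proposition \ref{prop:limited}}\label{apd:limited}
Let $n=N\varsigma$. Sample at times $\varsigma,2\varsigma,\ldots,n$, and stop at $T=\inf\{k:\pi_k\ge1-\alpha\}$. As in \eqref{eq:below}, $S_k<B$ for $k<T$.

For $\tau=\min\{T,n\}$ we have $M_\tau\ge\tau/\varsigma-1$. By \eqref{eq:wald}, the inequalities \eqref{eq:key} then hold with $q$ replaced by $D/\varsigma+d$ and $K$ by $D(1+\E[\Lambda])$. Taking $a=\sqrt b$ gives
\[
\E[\min\{T,n\}]\le\frac{b}{D/\varsigma+d}\,(1+o(1)).
\]

After time $n$, $S_k$ grows by exactly $d$ per slot. Hence $T$ is almost surely finite, and $\PFA=\E[1-\pi_T]\le\alpha$. Since $nd\ge b$, on $\{T>n\}$ we have
\begin{align*}
(T-1-n)d<B-S_n&\le-\log w_\Lambda-\log L_n^\Lambda\\
&\le-\log w_\Lambda+1/L_n^\Lambda .
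\end{align*}
The last expression is nonnegative, and $\E[1/L_n^\Lambda]\le1$ by \eqref{eq:lr}. Thus $\E[(T-n)^+]\le1+(H+1)/d$. Adding the two estimates bounds $\E[T]$, and hence the delay.

\begin{thebibliography}{99}

\bibitem{Shiryaev}
A.~N. Shiryaev, ``On optimum methods in quickest detection problems,'' \emph{Theory Probab. Appl.}, vol.~8, no.~1, pp.~22--46, 1963.

\bibitem{GBL}
J.~Geng, E.~Bayraktar, and L.~Lai, ``Bayesian quickest change-point detection with sampling right constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, pp.~6474--6490, 2014. arXiv:1309.5396.

\bibitem{GL}
J.~Geng and L.~Lai, ``Non-Bayesian quickest change detection with stochastic sample right constraints,'' \emph{IEEE Trans. Signal Process.}, vol.~61, no.~20, 2013. arXiv:1302.3834.

\bibitem{TV}
A.~G. Tartakovsky and V.~V. Veeravalli, ``General asymptotic Bayesian theory of quickest change detection,'' \emph{Theory Probab. Appl.}, vol.~49, no.~3, pp.~458--497, 2005.

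\bibitem{Lai}
T.~L. Lai, ``Information bounds and quick detection of parameter changes in stochastic systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~7, pp.~2917--2929, 1998.

\bibitem{Tar}
A.~G. Tartakovsky, ``On asymptotic optimality in sequential changepoint detection: Non-iid case,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~6, 2017. arXiv:1510.03827.

\bibitem{SF}
Y.~Song and G.~Fellouris, ``Change acceleration and detection,'' arXiv:1710.00915, 2017.

\bibitem{Dey}
S.~Dey, ``Asymptotic performance analysis of non-Bayesian quickest change detection with an energy harvesting sensor,'' arXiv:2001.04752, 2020.

\bibitem{ND}
A.~Naha and S.~Dey, ``Bayesian quickest change-point detection with an energy harvesting sensor and asymptotic analysis,'' \emph{IEEE Trans. Signal Process.}, vol.~72, 2024.

\bibitem{LB}
Y.-F. Lo and M.~R. Bloch, ``Covert Bayesian quickest change detection,'' arXiv:2605.16140, 2026.

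\bibitem{Wald}
A.~Wald, \emph{Sequential Analysis}. Wiley, 1947.

\bibitem{Gut}
A.~Gut, \emph{Stopped Random Walks: Limit Theorems and Applications}, 2nd~ed. Springer, 2009.

\bibitem{Puterman}
M.~L. Puterman, \emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}. Wiley, 1994.

\bibitem{WZJC}
Y.~Wang, A.~Zibaeenejad, Y.~Jing, and J.~Chen, ``On the optimality of the greedy policy for battery limited energy harvesting communications,'' arXiv:1909.07895, 2019.

\bibitem{Asmussen}
S.~Asmussen, \emph{Applied Probability and Queues}, 2nd~ed. Springer, 2003.

\bibitem{Lorden}
G.~Lorden, ``On excess over the boundary,'' \emph{Ann. Math. Statist.}, vol.~41, no.~2, pp.~520--527, 1970.

\end{thebibliography}
\end{document}
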